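\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}

\title{A short proof of well-posedness and boundedness\\ for a chemotaxis model of ant foraging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alonso, Amorim and Goudon on a planar chemotaxis system for foraging ants: weak solutions exist globally, are unique, and obey bounds at positive times that depend on the data only through the mass. The $L^\infty$ bound is deduced directly from mass conservation, by writing Duhamel's formula on a time window of adjustable length. No $L^\gamma$ energy estimate and no De Giorgi or Moser iteration is needed. The proof also removes the loss in the exponents of the smoothing estimates, and it applies to square integrable data.
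\end{abstract}

{\small\noindent{\bf Math.~Subject Classification.} 92C17, 92D50, 35K55, 35B45, 35B65.}

\section{Introduction}

An ant that has found food marks its way home with a pheromone, and its nestmates use this mark to reach the same source. Out of this simple rule a colony builds a network of trails. Continuum models that describe the process as a form of chemotaxis were proposed by P.~Amorim \cite{Am} and by S.~Ramakrishnan {\it et al.}~\cite{RLKB}. When the pheromone diffuses quickly and the food is not depleted, the model of \cite{Am} becomes the \textbf{Fast Pheromone Diffusion} system
\begin{equation}\label{FPD}\tag{\bf FPD}
\left\{
\begin{aligned}
&\partial_t u-\Delta u+\nabla\cdot(u\nabla p)=Nw-cu,\\
&\partial_t w-\Delta w+\nabla\cdot(w\nabla v)=cu-Nw,\\
&-\Delta p+\delta p=w,
\end{aligned}\right.
\end{equation}
posed in a domain $\Omega\subset\mathbb R^2$. Here
\begin{itemize}
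\item the unknowns $u$, $w$ and $p$ are the densities of searching ants, of homebound ants and of pheromone;
\item the given functions $c(x)$ and $N(x)$ locate the food and the nest, $\nabla v(x)$ is the homing velocity, and $\delta$ is the evaporation rate.
\end{itemize}
With $\nn$ the outer normal, the boundary and initial conditions are
\begin{equation}\label{BC}
\nabla u\cdot\nn=(\nabla w-w\nabla v)\cdot\nn=\nabla p\cdot\nn=0\ \text{ on }\partial\Omega,
\qquad (u,w)\big|_{t=0}=(u_o,w_o).
\end{equation}

If the attractant were produced by $u$ itself, we would be dealing with the Keller--Segel system \cite{KS}, whose solutions may blow up when the mass is large \cite{JL}. R.~Alonso, P.~Amorim and T.~Goudon \cite[Th.~2.2]{AAG} proved that \eqref{FPD} is globally well-posed for every mass, and that it smooths $L^1$ into $L^\infty$. Their proof goes from $L^1$ to $L^\gamma$ by coupled energy estimates and a comparison principle for ODEs, and then from $L^\gamma$ to $L^\infty$ by De Giorgi's method. Our purpose is to replace both stages by one short computation.

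The idea is the following. Let $U$ and $W$ be the suprema of $u$ and $w$. Over a time of order $1/W$, the chemotactic drift is a small perturbation of the heat equation. During that time diffusion spreads the conserved mass, and we get $U\lesssim 1+W$. The equation for $w$ is linear, so it can be followed over the much longer time $W^{-1/2}$, and this gives $W\lesssim (1+W)^{3/4}$. Hence $W$ and $U$ are bounded.

The ingredients have a history. A.~Blanchet, J.~Dolbeault, M.~Escobedo and J.~Fern\'andez \cite[Lemma~2]{BDEF} bound $t\|u(t)\|_\infty$ for the Keller--Segel system with \emph{small} mass by restarting Duhamel's formula and interpolating with the mass, and we borrow this setup. Time windows whose length depends on the solution, together with sublinear inequalities between suprema, appear in \cite[Section~4]{AAG}. There they serve to propagate an initial $L^\infty$ bound for a fully parabolic model in the whole plane. That an indirect production of the signal can prevent blow-up is by now well documented, see e.g.~\cite{FS,TW}. The closest result is due to K.~Painter and M.~Winkler \cite[Prop.~1.1]{PW}, who use the heat semigroup to bound the solutions of a fully parabolic relative of \eqref{FPD} with constant coefficients and no homing drift. Their data are Lipschitz, and their bounds depend on stronger norms than the mass. What we add is the pair of inequalities \eqref{eqU}--\eqref{eqW} and the way it is closed, for arbitrary mass and with no other information on the data. The final passage to rough data through $L^2$ stability follows the scheme of \cite{AAG}.

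Section~\ref{S2} contains the assumptions and the statement. The proof occupies Section~\ref{S3}, where we recall the linear theory, derive the {\it a priori} estimates, construct bounded solutions, and pass to general data.

\section{Notation, assumptions and main result}\label{S2}

We write $\|\cdot\|_\gamma$ for the norm of $L^\gamma(\Omega)$ and $\gamma'$ for the conjugate exponent. The two parabolic equations have the common form
\begin{equation}\label{lin}
\partial_t z-\Delta z+\nabla\cdot F=f\ \text{ in }\Omega,\qquad (\nabla z-F)\cdot\nn=0\ \text{ on }\partial\Omega,
\end{equation}
where $F=zb$ and
\begin{equation}\label{zbf}
(z,b,f)=(u,\nabla p,Nw-cu)\qquad\text{or}\qquad (z,b,f)=(w,\nabla v,cu-Nw).
\end{equation}
A weak solution of \eqref{lin} is a function $z\in L^2(0,T;H^1(\Omega))$ with $\partial_tz\in L^2(0,T;H^1(\Omega)^\star)$ such that, for almost every $t$,
\[
\langle\partial_tz,\zeta\rangle+\int_\Omega(\nabla z-F)\cdot\nabla\zeta\ud x=\int_\Omega f\zeta\ud x\qquad\text{for all }\zeta\in H^1(\Omega).
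\]
We always take its representative in $C([0,T];L^2(\Omega))$.

\begin{definition}\label{def}
A \emph{weak solution} of \eqref{FPD}, \eqref{BC} on $[0,T]$ is a triple $(u,w,p)$ such that
\begin{itemize}
\item[\it(i)] $u$ and $w$ are weak solutions of \eqref{lin}--\eqref{zbf}, with initial values $u_o$ and $w_o$;
\item[\it(ii)] for almost every $t$, $p(t)\in H^1(\Omega)$ and $\int_\Omega(\nabla p\cdot\nabla\zeta+\delta p\zeta)\ud x=\int_\Omega w\zeta\ud x$ for all $\zeta\in H^1(\Omega)$.
\end{itemize}
It is called \emph{bounded} if $u,w\in L^\infty((0,T)\times\Omega)$.
\end{definition}

By \eqref{ell} below, $\|u\nabla p\|_2\le C\|u\|_2\|w\|_4$, so the fluxes $F$ belong to $L^2((0,T)\times\Omega)$. By density, Definition~\ref{def} therefore agrees with the formulation by smooth test functions in \cite[Def.~2.1]{AAG}.

\medskip
\noindent\textbf{Standing assumptions.}
\begin{itemize}
\item[\it(i)] The domain $\Omega\subset\mathbb R^2$ is of class $C^2$ (uniformly so, if it is unbounded).
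\item[\it(ii)] The coefficients satisfy
\begin{equation}\label{H}\tag{\bf H}
N,\ c,\ \nabla v\in L^\infty(\Omega),\qquad N\ge0,\quad c\ge0.
\end{equation}
\item[\it(iii)] The data are nonnegative and $\int_\Omega(u_o+w_o)\ud x\le m_o<\infty$.
\end{itemize}
Constants denoted by $C$ or $K$ may depend on $\Omega$, $\delta$, $m_o$, the norms in \eqref{H} and the Lebesgue exponents in use. They never depend on $T$.

\begin{theorem}\label{main}
Let $\delta>0$, $T>0$, and let $u_o,w_o\in L^1\cap L^2(\Omega)$ be nonnegative. Then \eqref{FPD}, \eqref{BC} has exactly one weak solution on $[0,T]$. It is nonnegative and satisfies, for $0<t\le T$:
\begin{itemize}
\item[\it(i)] $\|u(t)\|_\gamma+\|w(t)\|_\gamma\le C\big(1+t^{-1/\gamma'}\big)$ for every $\gamma\in[1,\infty)$;
\item[\it(ii)] $\|u(t)\|_\infty+\|w(t)\|_\infty\le C\big(1+t^{-1}\big)$;
\item[\it(iii)] if $u_o\in L^\gamma(\Omega)$ and $w_o\in L^\alpha(\Omega)$, with $\alpha,\gamma\in(1,\infty)$ or $\alpha=\gamma=\infty$, then
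\[
\|u(t)\|_\gamma+\|w(t)\|_\alpha\le C',
\]
where $C'$ depends also on upper bounds for $\|u_o\|_\gamma$ and $\|w_o\|_\alpha$, but not on $T$.
\end{itemize}
For $\delta=0$, nonnegative weak solutions are unique up to an additive constant in $p$.
\end{theorem}

\begin{remark}
This contains \cite[Th.~2.2]{AAG}. In that statement the data lie in $L^1\cap L^{2+\varepsilon}$, $\Delta v$ is bounded, the exponents in {\it(i)} and {\it(ii)} are $1/\gamma'+\varepsilon$ and $1+\varepsilon$, and $\alpha=\gamma+\varepsilon$ in {\it(iii)}. Note also that we impose no sign on $\nabla v\cdot\nn$.
\end{remark}

\section{Analysis of the system \eqref{FPD}}\label{S3}

We assume $\delta>0$ until the last paragraph of the proof.

\subsection{Linear estimates and conservation of mass}

Let $S(t)$ be the Neumann heat semigroup on $\Omega$. We take three classical facts for granted.
\begin{itemize}
\item[(a)] $S(t)$ is symmetric, preserves positivity and is a contraction on every $L^q$. Moreover $\|S(t)g\|_\infty\le Ct^{-1}\|g\|_1$ for $0<t\le1$. See \cite[Th.~1.3.9 and 2.4.4]{Da}.
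\item[(b)] For $1<q<\infty$, $S(t)$ is analytic on $L^q$ and the domain of its generator is $\{g\in W^{2,q}(\Omega):\nabla g\cdot\nn=0\}$. In particular $\|\nabla S(t)g\|_q\le Ct^{-1/2}\|g\|_q$ for $0<t\le1$, and $\|(\delta-\Delta)^{-1}g\|_{W^{2,q}}\le C\|g\|_q$. See \cite[Section~3.1.1]{Lu}.
\item[(c)] Given $z(0)\in L^2(\Omega)$ and $F,f\in L^2((0,T)\times\Omega)$, problem \eqref{lin} has a unique weak solution. This is J.-L.~Lions' theorem \cite[Th.~10.9]{Br}.
\end{itemize}
Define $S(t)\nabla\cdot F$ by duality, $\int_\Omega\zeta\,S(t)\nabla\cdot F\ud x=-\int_\Omega F\cdot\nabla S(t)\zeta\ud x$. This requires no condition on $F\cdot\nn$. For $0<t\le1$ we have
\begin{gather}
\|S(t)g\|_r\le Ct^{\frac1r-\frac1q}\|g\|_q\qquad(1\le q\le r\le\infty),\label{heat}\\
\|S(t)\nabla\cdot F\|_r\le Ct^{-\frac12}\|F\|_r\quad(1<r<\infty),\qquad
\|S(t)\nabla\cdot F\|_\infty\le Ct^{-\frac34}\|F\|_4.\label{div}
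\end{gather}
Indeed, \eqref{heat} follows from (a) by interpolation. The first half of \eqref{div} is dual to (b), and the second half follows on writing $S(t)=S(t/2)S(t/2)$. By (b) and Sobolev's embedding, $p=(\delta-\Delta)^{-1}w$ satisfies
\begin{equation}\label{ell}
\|\nabla p\|_4\le C\|w\|_q\quad(\tfrac43\le q\le4),\qquad
\|\nabla p\|_\infty\le C\|w\|_q\quad(2<q<\infty).
\end{equation}
Finally, if $F,f\in L^\infty(0,T;L^2(\Omega))$, testing \eqref{lin} with $s\mapsto S(t-s)\zeta$ gives Duhamel's formula
\begin{equation}\label{duh}
z(t)=S(h)z(t-h)+\int_{t-h}^tS(t-s)\big(f-\nabla\cdot F\big)(s)\ud s,\qquad 0<h\le t\le T.
\end{equation}
It applies in particular to both components of a bounded solution of \eqref{FPD}.

\begin{lemma}\label{Lmass}
A nonnegative weak solution satisfies $\|u(t)\|_1+\|w(t)\|_1\le m_o$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Add the two equations and test with $\zeta_R(x)=(1-|x|/R)_+$. The reaction terms cancel. Since $\|\nabla\zeta_R\|_2\le\sqrt\pi$ and $|\nabla\zeta_R|\le1/R$, we have $\nabla\zeta_R\rightharpoonup0$ in $L^2(\Omega)$, so the flux terms vanish as $R\to\infty$. By monotone convergence, $\int_\Omega(u+w)\ud x$ is constant in time.
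\end{proof}

\subsection{From $L^1$ to $L^\infty$ in one step}

\begin{proposition}\label{Pinf}
A bounded nonnegative solution satisfies estimates {\it(i)} and {\it(ii)} of Theorem~\ref{main}.
\end{proposition}

\begin{proof}
Put $\rho(t)=\min\{t,1\}$ and consider the finite numbers
\[
U=\sup_{0<t\le T}\rho(t)\|u(t)\|_\infty,\qquad W=\sup_{0<t\le T}\rho(t)\|w(t)\|_\infty.
\]
Fix $t\in(0,T]$ and $\theta\in(0,\frac12]$, write $\rho=\rho(t)$, and take $h=\theta\rho$ in \eqref{duh}. By \eqref{heat}, \eqref{div} and Lemma~\ref{Lmass},
\begin{equation}\label{window}
\|z(t)\|_\infty\le C\Big(\frac1h+h^{1/4}\sup_{[t-h,t]}\|F\|_4+h\sup_{[t-h,t]}\|f\|_\infty\Big).
\end{equation}
For $s\in[t-h,t]$ we have $\rho(s)\ge\rho/2$. On this window, \eqref{ell} with $q=4/3$ and H\"older's inequality give
\begin{align*}
\|u\nabla p\|_4&\le C\|u\|_\infty\|w\|_1^{3/4}\|w\|_\infty^{1/4}\le C\,(U/\rho)(W/\rho)^{1/4},\\
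\|w\nabla v\|_4&\le C\|w\|_1^{1/4}\|w\|_\infty^{3/4}\le C\,(W/\rho)^{3/4},\\
\|f\|_\infty&\le C\,(U+W)/\rho.
\end{align*}
Insert these bounds in \eqref{window}, multiply by $\rho\le1$ and take the supremum over $t$. We obtain a constant $K$ such that, for \emph{every} $\theta\in(0,\frac12]$,
\begin{align}
U&\le K\big(\theta^{-1}+(\theta W)^{1/4}U+\theta(U+W)\big),\label{eqU}\\
W&\le K\big(\theta^{-1}+W^{3/4}+\theta(U+W)\big).\label{eqW}
\end{align}
In \eqref{eqU} choose $\theta=\kappa/(1+W)$, with $\kappa\in(0,\frac12]$ so small that $K(\kappa^{1/4}+\kappa)\le\frac12$. The terms containing $U$ are absorbed, and
\[
U\le C(1+W).
\]
In \eqref{eqW} choose $\theta=\frac12(1+W)^{-1/2}$. With the previous line, this yields
\[
W\le C(1+W)^{3/4}.
\]
Hence $W\le C$ and $U\le C$, which is {\it(ii)}. Estimate {\it(i)} follows from $\|z\|_\gamma\le\|z\|_1^{1/\gamma}\|z\|_\infty^{1/\gamma'}$.
\end{proof}

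\begin{remark}
For the Keller--Segel system one has $W=U$, and the bound $U\le C(1+W)$ says nothing. The second population enters only through \eqref{eqW}.
\end{remark}

\subsection{Propagation of $L^\gamma$ norms}

\begin{proposition}\label{Pprop}
A bounded nonnegative solution satisfies estimate {\it(iii)} of Theorem~\ref{main}.
\end{proposition}

\begin{proof}
Let $(z,b,f)$ be either triple in \eqref{zbf} and let $1<r<\infty$. Suppose that $\|b(s)\|_\infty\le Bs^{-\beta}$ for $0<s\le\min\{1,T\}$, with $0\le\beta<\frac12$. We claim that
\begin{equation}\label{claim}
\sup_{0\le t\le T}\|z(t)\|_r\le2\|z(0)\|_r+C(r,\beta,B).
\end{equation}
Given $\tau\in(0,1]$, let $Z<\infty$ be the supremum of $\|z(t)\|_r$ over $t\le\min\{\tau,T\}$. Lemma~\ref{Lmass} gives $\|f\|_1\le C$. For such $t$, formula \eqref{duh} with $h=t$ thus yields
\begin{align*}
\|z(t)\|_r&\le\|z(0)\|_r+C\int_0^t(t-s)^{-1/r'}\ud s+CBZ\int_0^t(t-s)^{-1/2}s^{-\beta}\ud s\\
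&\le\|z(0)\|_r+C+CB\tau^{1/2-\beta}Z.
\end{align*}
Choose $\tau=\tau(r,\beta,B)$ so that the last term is at most $Z/2$. This proves the claim for $t\le\tau$, and Proposition~\ref{Pinf} covers $t\ge\tau$.

Let $\alpha,\gamma\in(1,\infty)$. Applying \eqref{claim} to $w$, with $r=\alpha$ and $\beta=0$, bounds $\|w(t)\|_\alpha$. Then \eqref{ell} and {\it(ii)} give, for $s\le1$,
\[
\|\nabla p(s)\|_\infty\le C\|w(s)\|_{\alpha+1}\le C\|w(s)\|_\alpha^{\frac\alpha{\alpha+1}}\|w(s)\|_\infty^{\frac1{\alpha+1}}\le C's^{-\frac1{\alpha+1}}.
\]
Since $\frac1{\alpha+1}<\frac12$, we may apply \eqref{claim} to $u$, with $r=\gamma$.

Now let $\alpha=\gamma=\infty$. The data lie in $L^4$, so $u$ and $w$ stay bounded in $L^4$ by the previous case. By \eqref{ell}, the same is true of $F$ and $f$. Then \eqref{duh} with $h=t\le1$ gives
\[
\|z(t)\|_\infty\le\|z(0)\|_\infty+C'\int_0^t\big((t-s)^{-3/4}+(t-s)^{-1/4}\big)\ud s,
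\]
and {\it(ii)} covers $t\ge1$.
\end{proof}

\subsection{Construction of bounded solutions}

\begin{proposition}\label{Pex}
For nonnegative data in $L^1\cap L^\infty(\Omega)$ and any $T>0$, there is a bounded nonnegative solution on $[0,T]$.
\end{proposition}

\begin{proof}
{\it Step 1: Short times.} Let $X=L^2\cap L^\infty(\Omega)$ and $\|(u_o,w_o)\|_X\le A$. For $\tau\le1$, the pairs $y=(u,w)\in C([0,\tau];L^2)$ with $\sup_t\|y(t)\|_X\le A+1$ form a complete metric space for the distance $\sup_t\|y_1(t)-y_2(t)\|_X$. Given such a pair, compute the fluxes $F$ and sources $f$ from \eqref{zbf}. Let $\Phi(y)$ be the pair of solutions of the resulting linear problems \eqref{lin} with data $(u_o,w_o)$, provided by (c).

Since $\|\nabla p\|_\infty\le C\|w\|_4\le C\|w\|_X$, the maps $y\mapsto F$ and $y\mapsto f$ are Lipschitz on bounded sets for the norm of $X$. By \eqref{div}, $\|S(t)\nabla\cdot F\|_X\le Ct^{-3/4}\|F\|_X$. So \eqref{duh} shows that $\Phi$ has Lipschitz constant at most $C(A)\tau^{1/4}$, while $\Phi(0)=S(\cdot)(u_o,w_o)$ has norm at most $A$. For small $\tau=\tau(A)$, $\Phi$ is a contraction of our space into itself. Its fixed point is a bounded solution.

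{\it Step 2: Sign.} Let $y_-=(u_-,w_-)$, where $z_-=\max\{-z,0\}$. Test the two equations with $-u_-$ and $-w_-$. Because $N,c\ge0$,
\[
\frac12\ddt\|y_-\|_2^2+\|\nabla y_-\|_2^2\le\big(\|\nabla p\|_\infty+\|\nabla v\|_\infty\big)\|y_-\|_2\|\nabla y_-\|_2+\int_\Omega(N+c)u_-w_-\ud x.
\]
Both drifts are bounded and $y_-(0)=0$, so $y_-=0$ by Young's inequality and Gr\"onwall's lemma. Also $p=\int_0^\infty e^{-\delta s}S(s)w\ud s\ge0$.

{\it Step 3: Continuation.} By Proposition~\ref{Pprop}, $\|y(t)\|_X$ has a bound independent of the interval of existence. Hence Step~1 can be repeated with a fixed $\tau$ until time $T$ is reached.
\end{proof}

\subsection{Well-posedness for square integrable data}

\begin{proposition}\label{Pstab}
Let $y_i=(u_i,w_i)$, $i=1,2$, be weak solutions with $\sup_t\|y_i(t)\|_2\le M$. Then $\bar y=y_1-y_2$ satisfies
\[
\|\bar y(t)\|_2^2+\int_0^t\|\nabla\bar y(s)\|_2^2\ud s\le e^{C(M)t}\|\bar y(0)\|_2^2.
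\]
\end{proposition}

\begin{proof}
Bars denote differences. By \eqref{ell},
\begin{equation}\label{flux}
\|u_1\nabla p_1-u_2\nabla p_2\|_2\le\|\bar u\|_4\|\nabla p_1\|_4+\|u_2\|_2\|\nabla\bar p\|_\infty\le CM\|\bar y\|_4.
\end{equation}
Testing the equations for $\bar y$ with $\bar y$, we find
\[
\frac12\ddt\|\bar y\|_2^2+\|\nabla\bar y\|_2^2\le C\big(M\|\bar y\|_4+\|\bar y\|_2\big)\|\nabla\bar y\|_2+C\|\bar y\|_2^2.
\]
By Ladyzhenskaya's inequality $\|\bar y\|_4^2\le C\|\bar y\|_2\|\bar y\|_{H^1}$ and Young's inequality, the right side is at most $\frac12\|\nabla\bar y\|_2^2+C(M)\|\bar y\|_2^2$. Gr\"onwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Every weak solution is continuous in time with values in $L^2$, so uniqueness follows from Proposition~\ref{Pstab}.

For existence, let $y^k$ be the solution given by Proposition~\ref{Pex} for the data $\min\{u_o,k\}$ and $\min\{w_o,k\}$. Truncation increases no Lebesgue norm. By Propositions~\ref{Pinf} and~\ref{Pprop}, the $y^k$ therefore satisfy {\it(i)}--{\it(iii)} uniformly in $k$. In particular, {\it(iii)} with $\alpha=\gamma=2$ bounds $\sup_t\|y^k(t)\|_2$. By Proposition~\ref{Pstab}, the sequence $y^k$ converges in $C([0,T];L^2)\cap L^2(0,T;H^1)$ to a nonnegative pair $(u,w)$. By \eqref{flux}, the fluxes converge in $L^2((0,T)\times\Omega)$ to those of the limit. The sources converge as well, and hence $\partial_ty^k$ converges in $L^2(0,T;H^1(\Omega)^\star)$. Thus $(u,w,(\delta-\Delta)^{-1}w)$ is a weak solution. It inherits {\it(i)}--{\it(iii)} at every time by lower semicontinuity of the norms.

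Finally, let $(u,w,p)$ be a nonnegative weak solution with $\delta=0$. Testing the pheromone equation with the functions $\zeta_R$ of Lemma~\ref{Lmass} gives $\int_\Omega w\ud x=0$. Hence $w=0$, and then $\nabla p=0$. So $(u,w,0)$ is a weak solution for $\delta=1$, and it is determined by its data.
\end{proof}

\begin{remark}
The last paragraph shows that the case $\delta=0$ is degenerate when read literally. On a bounded domain the usual substitute is
\[
-\Delta p=w-\frac1{|\Omega|}\int_\Omega w\ud x,
\]
which determines $p$ up to a constant. By (b) and the Fredholm alternative, \eqref{ell} remains true. Our estimates use nothing about the map $w\mapsto\nabla p$ except its linearity and \eqref{ell}. Existence, uniqueness up to that constant, the sign of $u$ and $w$, and {\it(i)}--{\it(iii)} therefore hold for this problem too.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAG} R.~Alonso, P.~Amorim and T.~Goudon. Analysis of a chemotaxis system modeling ant foraging. arXiv:1505.00678, 2015.

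\bibitem{Am} P.~Amorim. Modeling ant foraging: a chemotaxis approach with pheromones and trail formation. {\it J. Theoret. Biol.}, 385:160--173, 2015.

\bibitem{BDEF} A.~Blanchet, J.~Dolbeault, M.~Escobedo and J.~Fern\'andez. Asymptotic behaviour for small mass in the two-dimensional parabolic-elliptic Keller--Segel model. {\it J. Math. Anal. Appl.}, 361:533--542, 2010. arXiv:0812.4876.

\bibitem{Br} H.~Brezis. {\it Functional Analysis, Sobolev Spaces and Partial Differential Equations}. Springer, 2011.

\bibitem{Da} E.~B.~Davies. {\it Heat Kernels and Spectral Theory}. Cambridge University Press, 1989.

\bibitem{FS} K.~Fujie and T.~Senba. Application of an Adams type inequality to a two-chemical substances chemotaxis system. {\it J. Differential Equations}, 263:88--148, 2017.

\bibitem{JL} W.~J\"ager and S.~Luckhaus. On explosions of solutions to a system of partial differential equations modelling chemotaxis. {\it Trans. Amer. Math. Soc.}, 329:819--824, 1992.

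\bibitem{KS} E.~F.~Keller and L.~A.~Segel. Initiation of slime mold aggregation viewed as an instability. {\it J. Theoret. Biol.}, 26:399--415, 1970.

\bibitem{Lu} A.~Lunardi. {\it Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser, 1995.

\bibitem{PW} K.~J.~Painter and M.~Winkler. Phenotype switching in chemotaxis aggregation models controls the spontaneous emergence of large densities. arXiv:2210.04805, 2022.

\bibitem{RLKB} S.~Ramakrishnan, T.~Laurent, M.~Kumar and A.~L.~Bertozzi. Spatiotemporal chemotactic model for ant foraging. {\it Modern Phys. Lett. B}, 28:1450238, 2014.

\bibitem{TW} Y.~Tao and M.~Winkler. Critical mass for infinite-time aggregation in a chemotaxis model with indirect signal production. {\it J. Eur. Math. Soc.}, 19:3641--3678, 2017.

\end{thebibliography}

\end{document}
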